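\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\what}{\widehat}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Rescaling and twisting\\ on associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize \textbf{MSC}: 16E40, 16S80, 17B62.}\\
{\footnotesize \textbf{Keywords}: twisting, proto-twilled algebras,
Gerstenhaber bracket, Rota-Baxter operators.}

\begin{abstract}
We give a short proof of Uchino's four transformation rules for the
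twisting of an associative algebra $\A_{1}\oplus\A_{2}$ by a linear map
$\A_{2}\to\A_{1}$. The rules are the coefficients of one identity, which
says that twisting commutes with the change of coordinates
$(a,x)\mapsto(a,tx)$. The bigraded calculus on the Hochschild complex
is not needed.
\end{abstract}

\section{Introduction.}

Twisting goes back to Drinfeld's work on quasi-Hopf algebras \cite{D}.
In Poisson geometry it takes the following form
(Roytenberg \cite{Roy}, Kosmann-Schwarzbach \cite{Kos}).
A structure is a cubic Hamiltonian with four components. One moves it
by the flow of a bivector and asks how the components change.

Uchino \cite{U} carried this picture over to associative algebras.
Let $\theta$ be a multiplication on $\T=\A_{1}\oplus\A_{2}$.
It splits into four substructures,
$$
\theta=\hat{\phi}_{1}+\hat{\mu}_{1}+\hat{\mu}_{2}+\hat{\phi}_{2}.
$$
A linear map $H:\A_{2}\to\A_{1}$ gives an operator $X=\{-,\what{H}\}$,
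defined by the Gerstenhaber bracket, and a twisted multiplication
$\theta^{H}=\exp(X)(\theta)$. Uchino's main theorem
\cite[Theorem 4.5]{U} computes the substructures of $\theta^{H}$.
The Maurer-Cartan equations satisfied by Rota-Baxter and Reynolds
operators are read off from it.

We recall how the theorem is proved there. A bidegree is introduced on
all cochains, and its behavior under composition is determined by a case
analysis (\cite[Lemmas 2.3, 2.5 and Proposition 2.6]{U}). Certain brackets
are shown to vanish (\cite[Lemma 2.4]{U}), and the exponential series is
truncated by means of $\what{H}\what{H}=0$. The ten remaining terms are then
sorted by bidegree. The theory has since been developed for Leibniz
algebras (Sheng and Tang \cite{ST}) and for Lie conformal algebras
(Yuan and Liu \cite{YL}), again on the basis of a bidegree calculus.
When one summand is a subalgebra, Liu, Makhlouf and Song
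\cite[Section 3.1]{LMS} proceed differently: they quote Uchino's
conjugation formula for $\theta^{H}$ and evaluate it on elements,
block by block.

The purpose of this note is to replace these steps by a symmetry argument.
We change coordinates on $\T$ by $(a,x)\mapsto(a,tx)$.
This turns $\what{H}$ into $t\what{H}$, and it turns $\theta$ into
$$
\theta_{t}=t^{-1}\hat{\phi}_{1}+\hat{\mu}_{1}
+t\hat{\mu}_{2}+t^{2}\hat{\phi}_{2}.
$$
Since twisting is built from compositions of maps, it commutes with every
change of coordinates. Hence
$$
(\theta^{H})_{t}=\exp(tX)(\theta_{t}),
$$
and the four rules are the coefficients of $t^{-1},1,t,t^{2}$.
The same comparison shows that the series terminates.
The argument has no case distinction, and it uses only the bracket of
a 2-cochain with a 1-cochain.

The tool is classical. Rescaling one summand of an algebra is the
contraction procedure of In\"on\"u and Wigner \cite{IW}, and the
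description of gradings by homotheties is developed systematically by
Grabowski and Rotkiewicz \cite{GR}. The definitions and the results below
are Uchino's. Our contribution is the proof of the transformation rules by
rescaling, which we have not seen elsewhere.

Sections 2 and 3 fix the notation and compute the effect of rescaling.
The theorem is proved in Section 4 (Theorem \ref{main}).
Section 5 recalls its link with Rota-Baxter operators.
No result from the literature is used in the proofs.

\section{Cochain calculus.}

Throughout, $\K$ is a field of characteristic zero and
$\T=\A_{1}\oplus\A_{2}$ is a direct sum of $\K$-vector spaces of
arbitrary dimension. The letters $a,b$ stand for elements of $\A_{1}$,
and $x,y$ for elements of $\A_{2}$.

\subsection{Gerstenhaber brackets.}

We put $C^{n}(\T):=\Hom(\T^{\ot n},\T)$. For $f\in C^{2}(\T)$ and
$h\in C^{1}(\T)$, the Gerstenhaber bracket \cite{G} is the 2-cochain
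$$
\{f,h\}:=f(h\ot 1)+f(1\ot h)-hf.
$$

\subsection{Lift and rescaling.}

The {\em lift} of a linear map $H:\A_{2}\to\A_{1}$ is the 1-cochain
$\what{H}(a,x):=(H(x),0)$.

For $t\in\K\setminus\{0\}$, let $s(a,x):=(a,tx)$.
The {\em rescaling} of $f\in C^{n}(\T)$ is
$$
f_{t}:=s^{-1}f(s\ot\cdots\ot s).
$$
It is linear in $f$, and it equals $f$ when $t=1$.

\begin{lemma}\label{natural}
For any $f\in C^{2}(\T)$, we have
$\{f,\what{H}\}_{t}=t\{f_{t},\what{H}\}$.
\end{lemma}
\begin{proof}
In each of the three terms of $\{f_{t},h_{t}\}$ the inner factors $s$ and
$s^{-1}$ cancel, so that $\{f_{t},h_{t}\}=\{f,h\}_{t}$. For $h=\what{H}$,
we have $h_{t}(a,x)=s^{-1}(H(tx),0)=t\what{H}(a,x)$.
\end{proof}

\section{Proto-twilled algebras.}

Let $\theta\in C^{2}(\T)$ be any 2-cochain, written as a product $*$.
When $\theta$ is associative, $(\T,\A_{1},\A_{2})$ is called a
{\em proto-twilled algebra}. As in \cite[Section 3.2]{U}, we name the
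components of the product by
\begin{align*}
a*b&=(a*_{1}b,\ a*_{2}b), & a*y&=(a*_{2}y,\ a*_{1}y),\\
x*b&=(x*_{2}b,\ x*_{1}b), & x*y&=(x*_{1}y,\ x*_{2}y).
\end{align*}

\begin{definition}
(\cite{U}) The \textbf{substructures} of $\theta$ are the 2-cochains
\begin{eqnarray*}
\hat{\phi}_{1}((a,x),(b,y))&:=&(0,\ a*_{2}b),\\
\hat{\mu}_{1}((a,x),(b,y))&:=&(a*_{1}b,\ a*_{1}y+x*_{1}b),\\
\hat{\mu}_{2}((a,x),(b,y))&:=&(a*_{2}y+x*_{2}b,\ x*_{2}y),\\
\hat{\phi}_{2}((a,x),(b,y))&:=&(x*_{1}y,\ 0).
\end{eqnarray*}
\end{definition}

\begin{lemma}\label{expand}
$\theta_{t}=t^{-1}\hat{\phi}_{1}+\hat{\mu}_{1}
+t\hat{\mu}_{2}+t^{2}\hat{\phi}_{2}$.
\end{lemma}
\begin{proof}
The product $(a,tx)*(b,ty)$ is
$$
\big(a*_{1}b+t(a*_{2}y+x*_{2}b)+t^{2}x*_{1}y,\ \
a*_{2}b+t(a*_{1}y+x*_{1}b)+t^{2}x*_{2}y\big),
$$
and $s^{-1}$ divides the second entry by $t$.
\end{proof}

Since $\K$ is infinite, a Laurent polynomial with vector coefficients is
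determined by its values at $t\neq 0$. Thus we may compare coefficients
of powers of $t$. In particular, $\theta_{t}$ determines the four
substructures.

\section{Twisting by a 1-cochain.}

We fix $H:\A_{2}\to\A_{1}$ and consider the operator
$X:=\{-,\what{H}\}$ on $C^{2}(\T)$.

\begin{definition}
(\cite{U}) The \textbf{twisting} of $\theta$ by $H$ is
$$
\theta^{H}:=\exp(X)(\theta)=\sum_{n\ge 0}\frac{1}{n!}X^{n}\theta.
$$
\end{definition}

We write $d_{\hat{\mu}_{i}}\what{H}:=\{\hat{\mu}_{i},\what{H}\}$ and
$[\what{H},\what{H}]_{\hat{\mu}_{1}}:=
\{\{\hat{\mu}_{1},\what{H}\},\what{H}\}$.

\begin{theorem}\label{main}
(\cite[Theorem 4.5]{U}) For any $\theta\in C^{2}(\T)$, the series
$\theta^{H}$ is a finite sum, and its substructures are
\begin{eqnarray*}
\hat{\phi}^{H}_{1}&=&\hat{\phi}_{1},\\
\hat{\mu}^{H}_{1}&=&\hat{\mu}_{1}+\{\hat{\phi}_{1},\what{H}\},\\
\hat{\mu}^{H}_{2}&=&\hat{\mu}_{2}+d_{\hat{\mu}_{1}}\what{H}
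+\frac{1}{2}\{\{\hat{\phi}_{1},\what{H}\},\what{H}\},\\
\hat{\phi}^{H}_{2}&=&\hat{\phi}_{2}+d_{\hat{\mu}_{2}}\what{H}
+\frac{1}{2}[\what{H},\what{H}]_{\hat{\mu}_{1}}
+\frac{1}{6}\{\{\{\hat{\phi}_{1},\what{H}\},\what{H}\},\what{H}\}.
\end{eqnarray*}
\end{theorem}
\begin{proof}
Iterating Lemma \ref{natural} gives
\begin{equation}\label{key}
(X^{n}\theta)_{t}=t^{n}X^{n}(\theta_{t}).
\end{equation}
By Lemma \ref{expand}, the powers of $t$ on the left are at most $2$,
and those on the right are at least $n-1$. So both sides vanish for
$n\ge 4$, and $t=1$ gives $X^{n}\theta=0$.
Now divide (\ref{key}) by $n!$ and sum over $n\le 3$.
By Lemma \ref{expand} for $\theta^{H}$ and for $\theta$, we obtain
\begin{multline*}
t^{-1}\hat{\phi}^{H}_{1}+\hat{\mu}^{H}_{1}
+t\hat{\mu}^{H}_{2}+t^{2}\hat{\phi}^{H}_{2}=\\
\Big(1+tX+\frac{t^{2}}{2}X^{2}+\frac{t^{3}}{6}X^{3}\Big)
\big(t^{-1}\hat{\phi}_{1}+\hat{\mu}_{1}
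+t\hat{\mu}_{2}+t^{2}\hat{\phi}_{2}\big).
\end{multline*}
The coefficients of $t^{-1},1,t,t^{2}$ are the four formulas.
\end{proof}

The rules for a map $H:\A_{1}\to\A_{2}$ follow by exchanging the indices
$1$ and $2$.
\medskip

\noindent\textbf{Remark}.
The relation with the original proof is as follows.
Rescaling multiplies a block of a cochain with $m$ inputs from $\A_{2}$ by
$t^{m}$ if its values lie in $\A_{1}$, and by $t^{m-1}$ if they lie in
$\A_{2}$. So an $n$-cochain $f$ has Uchino's bidegree $k|l$, where
$k+l=n+1$, exactly when $f_{t}=t^{k-1}f$ for all $t\neq0$.
The bidegree therefore comes from automorphisms of the space $\T$ itself.
This is why its compatibility with the bracket needs no case analysis.
\medskip

The next statement was not needed for the theorem. We include it to show
that the twisting of a proto-twilled algebra is again one.

\begin{proposition}\label{iso}
(\cite[4.2--4.4]{U}) The map $1+\what{H}:(\T,\theta^{H})\to(\T,\theta)$
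is an isomorphism of algebras. In particular, $\theta^{H}$ is associative
if $\theta$ is.
\end{proposition}
\begin{proof}
The operator $X$ is the sum of the commuting operators
$f\mapsto f(\what{H}\ot 1)$, $f\mapsto f(1\ot\what{H})$ and
$f\mapsto-\what{H}f$. Each has square zero, because $\what{H}\what{H}=0$.
Multiplying their exponentials, we get
$\theta^{H}=(1-\what{H})\,\theta\big((1+\what{H})\ot(1+\what{H})\big)$,
and $1-\what{H}$ is the inverse of $1+\what{H}$.
\end{proof}

\section{Maurer-Cartan equations.}

We close with the main use of the last rule, following
\cite[Section 5]{U}.

\begin{corollary}
The graph $\{(H(x),x)\mid x\in\A_{2}\}$ is a subalgebra of $(\T,\theta)$
if and only if
$$
\hat{\phi}_{2}+d_{\hat{\mu}_{2}}\what{H}
+\frac{1}{2}[\what{H},\what{H}]_{\hat{\mu}_{1}}
+\frac{1}{6}\{\{\{\hat{\phi}_{1},\what{H}\},\what{H}\},\what{H}\}=0.
\eqno{(MC)}
$$
\end{corollary}
\begin{proof}
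By Theorem \ref{main}, (MC) says that $\hat{\phi}^{H}_{2}=0$, that is,
$\A_{2}$ is closed under $\theta^{H}$. The isomorphism of
Proposition \ref{iso} maps $\A_{2}$ onto the graph.
\end{proof}

\begin{example}
(\cite{U}) Let $\A$ be an associative algebra and $q\in\K$.
Equip $\A\oplus\A$ with $(a,x)*(b,y):=(ab,ay+xb+qxy)$.
Then (MC) holds if and only if
$$
H(x)H(y)=H(H(x)y+xH(y)+qxy),
$$
which is the Rota-Baxter identity of weight $q$.
\end{example}

\end{document}
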